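\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb R^{n\times n}}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{\mathscr A}
\newcommand{\hs}{\mathcal H^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cof}{\operatorname{cof}}

\title[Free-discontinuity problems with determinant constraints]{Homogenisation of free-discontinuity problems in finite elasticity with determinant constraints}
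\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove periodic and stochastic homogenisation for fracture energies whose volume integrand is finite only on matrices with positive determinant, or only on matrices with determinant one. The result holds in every dimension and covers Mooney--Rivlin and Ogden materials, including growth exponents below the dimension. The constraint persists in the $\Gamma$-limit, and the volume and surface terms are homogenised separately.

The proof rests on a gluing construction that uses cracks of small area, and on a Jensen inequality for gradients averaged at an arbitrary intermediate scale. When the growth exponent exceeds the dimension, this inequality has two further consequences. Homogenisation commutes with truncation of the volume integrand. Moreover, a stored energy in our class defines a weakly lower semicontinuous integral if and only if it is a supremum of real-valued quasiconvex functions.
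\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\e\to0+$, of the functionals
\begin{equation}\label{intro}
E_\e(u,A)=\int_A f\Big(\frac x\e,\nabla u\Big)dx+\int_{S_u\cap A}g\Big(\frac x\e,[u],\nu_u\Big)d\hs .
\end{equation}
Here $u\colon A\to\R^n$ is the deformation of a brittle body $A\subset\R^n$, and $S_u$ is the crack, with opening $[u]$ and normal $\nu_u$. The integrands are periodic, or stationary and ergodic, in the space variable.

In finite elasticity $f(x,\xi)$ is infinite when $\det\xi\le0$ and diverges as $\det\xi\to0+$. For an incompressible material it is infinite unless $\det\xi=1$. A model case is the three-dimensional Mooney--Rivlin energy
\begin{equation}\label{MR}
f(x,\xi)=a(x)|\xi|^2+b(x)|\cof\xi|^2+c(x)(\det\xi)^2-d(x)\log\det\xi ,
\end{equation}
with or without the constraint $\det\xi=1$. Such integrands admit no polynomial upper bound, and so they lie outside the existing $\Gamma$-convergence theory for \eqref{intro}. Our purpose is to homogenise them.

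\subsection{A brief literature review}
Assume first that $c_1|\xi|^p\le f\le c_2(1+|\xi|^p)$. Periodic homogenisation is then due to Braides \cite{Br} and M\"uller \cite{Mu} for elastic bodies, and to Braides, Defranceschi, and Vitali \cite{BDV} for free-discontinuity problems. Cagnetti, Dal Maso, Scardia, and Zeppieri \cite{CDSZ} proved that the two terms of the energy do not interact for general sequences of integrands. They deduced stochastic homogenisation in \cite{CDSZ2}. These two papers are our starting point. For linearised elasticity see \cite{FPS}.

With a constraint on the determinant there is an existence theory for polyconvex energies, both without cracks \cite{Ball77} and with cracks \cite{Amb,DL}. Much less is known about relaxation and homogenisation, because cut-off functions and mollification destroy the constraint (see \cite{Ball02}). Conti and Dolzmann \cite{CD} obtained an upper bound for the relaxed elastic energy, which is sharp when the quasiconvex envelope is polyconvex and $p\ge n$. Ruf and Sch\"affner \cite{RS} obtained an upper bound for periodic incompressible materials and a lower bound based on truncation, and left open whether they agree. Other results concern integrands with convex growth \cite{DG}, small loads \cite{NS}, and planar bi-Lipschitz maps \cite{BK}. If $p<n$ and the minors are not controlled, the constraint is lost in the limit \cite{KRW}.

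For extended-valued integrands, a sufficient condition for lower semicontinuity is Pedregal's closed quasiconvexity \cite{Ped}, that is, Jensen's inequality for all gradient Young measures. It is known to be necessary if the gradients may be perturbed by fields which tend to zero but are not gradients \cite{Kr,Pro}.

\subsection{The main results: Method of proof and comparison with previous works}
Our first result, Theorem~\ref{hom}, states that $E_\e$ $\Gamma$-converges almost surely to a functional of the same form, with the same constraint. The integrand $f_{\hom}$ depends only on $f$, and $g_{\hom}$ is the surface integrand of the unconstrained theory. Our exponents are those of the existence theory in \cite{Amb,DL}, so \eqref{MR} is included. The limit is the same if the constraint is replaced by a penalisation that diverges at any rate. For $p>n$ it follows that $f_{\hom}$ is the supremum of the classical homogenised integrands of the truncations of $f$ (Corollary~\ref{trunc}).

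The first ingredient is a fundamental estimate. Two nearby deformations can be joined across a thin layer by a volume-preserving map, at the price of cracks of small area. The map is assembled from the radial cavitating deformations of Ball \cite{Ball82}. We combine it with the method of Conti and Dolzmann \cite{CD}, in which oscillations are added by composition with a generically translated map.

This does not yet give homogenisation. If a good competitor is repeated many times, its cracks are repeated too, and so the cell problems are not subadditive. In place of subadditivity we use our second result, Theorem~\ref{jensen}. It says that a lower semicontinuous energy satisfies Jensen's inequality for the gradients of a sequence \emph{averaged at an intermediate scale}, although the averaged maps violate the constraint.

To prove it we follow a map through all scales around a random point. By a square-function estimate of the type of \cite{Dor}, the map is almost affine at most scales, and there rank-one convexity suffices. At the remaining scales blow-up limits appear, and these satisfy the constraint exactly. Their number is unbounded, so we need an inequality with summable errors, namely a G\aa rding inequality under the constraint. We derive it from lower semicontinuity alone, by composing many randomly translated copies of a possible counterexample.

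Our third result, Theorem~\ref{lsc}, is a consequence which also applies to bodies without cracks. For $p>n$, closed quasiconvexity is necessary and sufficient for weak lower semicontinuity in $W^{1,p}$ of the energies in our class.

We point out what is not proved. The constraint is the local one, and global injectivity is not imposed. Our recovery sequences contain cracks of vanishing area, so we make no claim on homogenisation within Sobolev maps. Unlike \cite{CDSZ}, we assume that $g$ is bounded, and for arbitrary sequences of volume integrands we prove only an upper bound.

\subsection{Outline of the paper}
Section~\ref{notation} contains the notation and Section~\ref{statements} the main results. The fundamental estimate is proved in Section~\ref{gluing}, and the upper bounds in Section~\ref{upper}. In Section~\ref{proofhom} we prove Theorem~\ref{hom}, assuming Theorem~\ref{jensen}. The proof of the latter occupies Sections~\ref{garding} and~\ref{proofjensen}, and does not use Sections~\ref{gluing}--\ref{proofhom}. A chain rule is proved in the Appendix.

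\section{Preliminaries and notation}\label{notation}

We use \cite{AFP} for $SBV$ and $GSBV$ functions, and \cite{DM} for $\Gamma$-convergence.

\begin{itemize}
\item[(a)] We fix $n\ge2$. The symbol $\G$ denotes one of the two groups $GL^+(n)=\{\xi\in\M:\det\xi>0\}$ and $SL(n)=\{\xi\in\M:\det\xi=1\}$. Energy densities given on $\G$ are set equal to $+\infty$ outside $\G$.
\item[(b)] $\A$ is the family of bounded open subsets of $\R^n$, and $|A|$ is the Lebesgue measure of $A$. The ball $B_r$ is centred at $0$. The cube $Q^\nu_\rho(x)$ has centre $x$, side $\rho$, and two faces normal to $\nu$, and is oriented as in \cite{CDSZ2}. We set $Q_\rho:=(-\rho/2,\rho/2)^n$ and $Y:=[0,1)^n$.
\item[(c)] $L^0$ is the space of measurable maps $\R^n\to\R^n$, with convergence in measure on bounded sets. A map in $(G)SBV(A,\R^n)$ belongs to $(G)SBV^p(A)$ if $\nabla u\in L^p$ and $\hs(S_u)<+\infty$. A map in $SBV^p(A)$ belongs to $SBV_{\rm pc}(A)$ if $\nabla u=0$.
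\item[(d)] We write $\ell_\xi(y):=\xi y$. The map $u_{x,\zeta,\nu}$ equals $\zeta$ where $(y-x)\cdot\nu\ge0$, and $0$ elsewhere. The integral of $h$ with respect to a measure $\pi$ is $\langle\pi,h\rangle$.
\item[(e)] $\adj_j\xi$ is the list of minors of $\xi$ of order $j$, and $T(\xi)$ is the list of all minors. A function is polyconvex if it is a convex lower semicontinuous function of $T(\xi)$.
\item[(f)] We fix exponents $p\ge2$, $p_j\ge p':=p/(p-1)$ for $2\le j\le n-1$, and $p_n>1$. We set
$$\Phi_0(\xi):=1+|\xi|^p+\sum_{j=2}^n|\adj_j\xi|^{p_j}.$$
If $p>n$ we take $p_j=p/j$, so that $\Phi_0$ is comparable to $1+|\xi|^p$.
\item[(g)] A sequence $(u_k)\subset GSBV^p(A)$ is \emph{admissible, with limit $u$}, if $u_k\to u$ in measure, $\int_A\Phi_0(\nabla u_k)dx$ is bounded, and $\hs(S_{u_k})\to0$. No condition is imposed on the sign of $\det\nabla u_k$.
\item[(h)] $\theta\in C_c^\infty(B_{1/2})$ is a radially nonincreasing probability density, and $\theta_r:=r^{-n}\theta(\cdot/r)$. Let $y_0,y_1,\dots$ be independent with density $\theta$. For $0\le N\le\infty$ we set $x_N:=\sum_{i<N}2^{-i}y_i$. For $N\ge1$ the density of $x_N$ is $\chi_N$, and $\chi:=\chi_\infty$. The function $\chi_N$ vanishes outside $B_{1-2^{-N}}$ and satisfies $\|D^2\chi_N\|_\infty\le\|D^2\theta\|_\infty$. Hence the functions $\sqrt{\chi_N}$ are Lipschitz, uniformly in $N$.
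\end{itemize}

We shall use two known facts.

\smallskip\noindent
(P1) Suppose that $u_k\to u$ in measure on $A$ and that $\int_A\Phi_0(\nabla u_k)dx+\hs(S_{u_k})$ is bounded. Then $u\in GSBV^p(A)$, $\hs(S_u)\le\liminf_k\hs(S_{u_k})$, and $T(\nabla u_k)\rightharpoonup T(\nabla u)$ in $L^1(A)$ (\cite{Amb}; see also \cite{DL}). In particular, nonnegative polyconvex integrals are lower semicontinuous along such sequences.

\smallskip\noindent
(P2) Suppose that, on a ball, $\int\Phi_0(\nabla u_k)dx$ is bounded and $\hs(S_{u_k})\to0$. Then, after adding constants, a subsequence is admissible with limit in $W^{1,p}$ \cite[Proposition~7.5]{AFP}. If $(u_k)$ is admissible on $B_2$ with a linear limit, there is a bounded sequence $(\tilde u_k)$ in $W^{1,2}(B_1)$ with $|B_1\cap\{\tilde u_k\ne u_k\}|\to0$. This is Lipschitz truncation; see \cite[Section~7]{CDSZ}.

\section{Statement of the main results}\label{statements}

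We fix a function $\Phi\colon\M\to[1,+\infty]$ with the following properties:
\begin{itemize}
\item[$(\Phi1)$] $\Phi$ is finite and continuous on $\G$, and infinite elsewhere;
\item[$(\Phi2)$] $\Phi$ is polyconvex and $\Phi\ge\Phi_0$;
\item[$(\Phi3)$] $\Phi(\xi\xi')\le c_0\Phi(\xi)\Phi(\xi')$ for some $c_0$ and all $\xi,\xi'\in\G$.
\end{itemize}
The sublevel sets of $\Phi$ are compact subsets of $\G$. We also fix constants $0<c_1\le c_2$, $c_3\ge1$, $0<c_4\le c_5$, and two moduli of continuity $\sigma_1,\sigma_2$.

\begin{defn}[Volume and surface integrands]
The class $\mathcal F$ consists of the Borel functions $f\colon\R^n\times\M\to[0,+\infty]$ such that, for every $x$,
\begin{itemize}
\item[$(f1)$] (growth) $c_1\Phi\le f(x,\cdot)\le c_2\Phi$;
\item[$(f2)$] (continuity) $f(x,Z\xi)\le(1+\sigma_1(|Z-I|))f(x,\xi)$ for all $Z,\xi\in\G$ with $|Z-I|\le1/2$.
\end{itemize}
The class $\mathcal G$ consists of the Borel functions $g$ on $\R^n\times(\R^n\setminus\{0\})\times\mathbb S^{n-1}$ such that
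\begin{itemize}
\item[$(g1)$] (bounds and symmetry) $c_4\le g\le c_5$ and $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$;
\item[$(g2)$] (continuity) $|g(x,\zeta_1,\nu)-g(x,\zeta_2,\nu)|\le\sigma_2(|\zeta_1-\zeta_2|)$;
\item[$(g3)$] (weak monotonicity) $g(x,\zeta_1,\nu)\le c_3g(x,\zeta_2,\nu)$ if $|\zeta_1|\le|\zeta_2|$, and $g(x,\zeta_1,\nu)\le g(x,\zeta_2,\nu)$ if $c_3|\zeta_1|\le|\zeta_2|$.
\end{itemize}
\end{defn}

Thus $\mathcal G$ consists of the bounded surface integrands of \cite{CDSZ}. Set $\kappa(Z):=1+\sigma_1(|Z-I|)$ if $|Z-I|\le1/2$, and $\kappa(Z):=1+c_0c_2\Phi(Z)/c_1$ otherwise. Then
\begin{equation}\label{kappa}
f(x,Z\xi)\le\kappa(Z)f(x,\xi)\qquad\text{for all }Z,\xi\in\G .
\end{equation}

\begin{rem}[Examples]
One may take for $\Phi$ the sum of $\Phi_0$, of further powers of the minors with exponents at least $1$, and of a barrier. The barrier can be $(\det\xi)^{-s}$ with $s>0$, or $(\log\det\xi)_-$, or the indicator of $SL(n)$. Up to an additive constant, $\mathcal F$ then contains the Ogden energies with these exponents and with coefficients bounded above and below by positive constants. In particular it contains \eqref{MR}, for which $n=3$ and $p=p_2=p_3=2$. Condition $(f2)$ follows from the usual bound $|D_\xi f\,\xi^T|\le Cf$ on the Kirchhoff stress \cite{Ball02}. The three-dimensional neo-Hookean energy is not covered.
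\end{rem}

For $f\in\mathcal F$ and $0<\lambda<+\infty$ we define the truncation
$$
f^\lambda(x,\xi):=c_1\Phi_0(\xi)+\inf_{\xi'\in\G}\big\{f(x,\xi')-c_1\Phi_0(\xi')+\lambda|\xi-\xi'|\big\},
$$
and we set $f^\infty:=f$. The function $f^\lambda$ is finite and continuous in $\xi$, and it increases to $f$ as $\lambda\to+\infty$.

Let $(\tau_z)_{z\in\Z^n}$ be an ergodic group of measure-preserving transformations of a probability space $(\Omega,\mathcal T,P)$. We consider jointly measurable integrands with $f(\omega,\cdot,\cdot)\in\mathcal F$ and $g(\omega,\cdot,\cdot,\cdot)\in\mathcal G$. They are \emph{stationary} if replacing $x$ by $x+z$ has the same effect as replacing $\omega$ by $\tau_z\omega$. Periodic integrands correspond to a space $\Omega$ with one point.

We recall the following result from \cite[Section~3.2]{CDSZ2}. If $g$ is stationary, then almost surely, for all $x,\zeta,\nu$, the limit
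\begin{equation}\label{ghom}
g_{\hom}(\zeta,\nu)=\lim_{r\to+\infty}\frac1{r^{n-1}}\inf\int_{S_z\cap Q^\nu_r(rx)}g(\omega,y,[z],\nu_z)\,d\hs
\end{equation}
exists and is independent of $x$ and $\omega$. The infimum is over all $z\in SBV_{\rm pc}(Q^\nu_r(rx))$ equal to $u_{rx,\zeta,\nu}$ near the boundary. Moreover, for stationary volume integrands with standard $p$-growth and continuity, \eqref{intro} $\Gamma$-converges almost surely in $L^0$. The limit has the classical homogenised volume integrand and the surface integrand $g_{\hom}$.

For $u|_A\in GSBV^p(A)$ we set
$$
E^\lambda_\e(\omega)(u,A):=\int_Af^\lambda\Big(\omega,\frac x\e,\nabla u\Big)dx+\int_{S_u\cap A}g\Big(\omega,\frac x\e,[u],\nu_u\Big)d\hs .
$$
All functionals of this kind are extended by $+\infty$ to the rest of $L^0$. The constrained functional \eqref{intro} is $E^\infty_\e$.

\begin{thm}[Homogenisation]\label{hom}
Let $f$ and $g$ be stationary. There is a function $f_{\hom}\in\mathcal F$, independent of $x$, $\omega$, and $g$, such that the following holds for $P$-a.e.\ $\omega$. Let $\e_k\to0+$, and let $\lambda_k\in(0,+\infty]$ tend to $+\infty$. Then, for every $A\in\A$, $E^{\lambda_k}_{\e_k}(\omega)(\cdot,A)$ $\Gamma$-converges in $L^0$ to
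$$
E_{\hom}(u,A):=\int_Af_{\hom}(\nabla u)\,dx+\int_{S_u\cap A}g_{\hom}([u],\nu_u)\,d\hs .
$$
Moreover, for every $\xi\in\M$,
\begin{equation}\label{cell}
f_{\hom}(\xi)=\lim_{\delta\to0+}\liminf_{r\to+\infty}\frac{m_\delta(\xi,r)}{r^n}=\lim_{\delta\to0+}\limsup_{r\to+\infty}\frac{m_\delta(\xi,r)}{r^n}.
\end{equation}
Here $m_\delta(\xi,r)$ is the infimum of $\int_{Q_r}f(\omega,y,\nabla u)dy$ over all $u\in SBV^p(Q_r)$ with $|u-\ell_\xi|\le\delta r$ and $\hs(S_u)\le\delta r^{n-1}$.
\end{thm}

For integrands independent of $x$ and $\omega$, this is a relaxation theorem.

\begin{cor}[Commutation with truncation]\label{trunc}
If $p>n$, then $f_{\hom}=\sup_\lambda(f^\lambda)_{\hom}$. In the periodic case this reads
$$
f_{\hom}(\xi)=\sup_{\lambda\in\mathbb N}\ \inf_{r\in\mathbb N}\ \inf_{w\in W^{1,p}_0(Q_r,\R^n)}\frac1{r^n}\int_{Q_r}f^\lambda(y,\xi+\nabla w)\,dy .
$$
\end{cor}

\begin{proof}
For $p>n$ the results of \cite{CDSZ2} apply to $f^\lambda$. Since $f^\lambda\le f$, we have $(f^\lambda)_{\hom}\le f_{\hom}$. For each $\lambda\in\mathbb N$ take a recovery sequence for $\ell_\xi$ on $Q_1$. A diagonal argument gives $\lambda_k\to+\infty$ and $u_k\to\ell_\xi$ with $\limsup_kE^{\lambda_k}_{\e_k}(u_k,Q_1)\le\sup_\lambda(f^\lambda)_{\hom}(\xi)$. Theorem~\ref{hom} now gives the opposite inequality.
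\end{proof}

To state the second result we need a definition.

\begin{defn}[Jensen measures]
The class $\mathscr S$ consists of the continuous functions $h$ on $\G$ which lie between two positive multiples of $\Phi$ and satisfy
\begin{equation}\label{L}
|O|\,h(\xi)\le\liminf_{k\to+\infty}\int_Oh(\nabla u_k)\,dx
\end{equation}
for every convex $O\in\A$, every $\xi\in\G$, and every admissible sequence on $O$ with limit $\ell_\xi$.

For $\xi\in\G$, $\mathscr J(\xi)$ is the set of probability measures $\pi$ on $\M$ with $\langle\pi,\Phi\rangle<+\infty$ and $h(\xi)\le\langle\pi,h\rangle$ for every $h\in\mathscr S$.
\end{defn}

By (P1), $\Phi\in\mathscr S$. Note that \eqref{L} gives information only on sequences which satisfy the constraint exactly.

\begin{thm}[Jensen's inequality at intermediate scales]\label{jensen}
Let $(u_k)$ be admissible on $B_2$ with limit $\ell_\xi$, and let $x$ be a random point with density $\chi$. Let $r_k=2^{-I_k}\to0$, with $I_k\in\mathbb N$. Assume that
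\begin{itemize}
\item[(a)] the laws of $\nabla u_k(x)$ converge to a measure $\bar\pi$ with $\langle\bar\pi,\Phi\rangle<+\infty$;
\item[(b)] the random fields $\nabla u_k(x+r_k\,\cdot)$ converge in law, in $H^{-1}(B_1)$, to a constant field whose value has law $\pi$.
\end{itemize}
Then $\xi\in\G$ and $\pi\in\mathscr J(\xi)$. If $p>n$, the inequality $h(\xi)\le\langle\pi,h\rangle$ holds even when \eqref{L} is assumed only for sequences in $W^{1,p}$.
\end{thm}

The proof is given in Sections~\ref{garding} and~\ref{proofjensen}.

\begin{rem}[Young measures]\label{young}
If $r_k\to0$ fast enough, then (b) holds with $\pi=\bar\pi$, by the Lebesgue Differentiation Theorem. Now let an admissible sequence with limit $v$ generate a Young measure $(m_y)$ with $\int\langle m_y,\Phi\rangle dy<+\infty$. For a.e.\ $y$, the usual blow-up and diagonal procedure gives an admissible sequence with limit $\ell_{\nabla v(y)}$ which generates the homogeneous measure $m_y$. Therefore $m_y\in\mathscr J(\nabla v(y))$ for a.e.\ $y$.
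\end{rem}

\begin{thm}[Characterisation of lower semicontinuity]\label{lsc}
Let $p>n$, and let $h$ be continuous on $\G$ with $c_1\Phi\le h\le c_2\Phi$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\int_Ah(\nabla u)dx$ is sequentially weakly lower semicontinuous in $W^{1,p}(A,\R^n)$ for every $A\in\A$;
\item[(b)] $\int_Ah(\nabla u)dx+\hs(S_u\cap A)$ is lower semicontinuous in $L^0$ for every $A\in\A$;
\item[(c)] $h(\xi)\le\langle\pi,h\rangle$ for every homogeneous $W^{1,p}$ gradient Young measure $\pi$ with barycentre $\xi$;
\item[(d)] $h$ is the supremum of an increasing sequence of nonnegative real-valued quasiconvex functions with $p$-growth.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (b) implies (a). Assume (a) and let $\pi$ be as in (c), with $\langle\pi,h\rangle<+\infty$. It is generated by a bounded sequence in $W^{1,p}(B_2)$ with limit $\ell_\xi$, which is admissible because $p>n$. So (c) follows from the last assertion of Theorem~\ref{jensen} and from Remark~\ref{young}.

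Assume (c). Let $\bar h\le h$ be the supremum of the quasiconvex envelopes of the truncations $h^\lambda$, and suppose that $\bar h(\xi)<+\infty$. Almost optimal test functions for these envelopes at $\xi$ are bounded in $W^{1,p}(Q_1)$. Along a subsequence, the distributions of their gradients converge to a homogeneous gradient Young measure $\pi$ with barycentre $\xi$ (see \cite{KP}). We have $\langle\pi,h^\lambda\rangle\le\bar h(\xi)$ for every $\lambda$. Hence $h(\xi)\le\langle\pi,h\rangle\le\bar h(\xi)$, which gives (d).

Finally, nonnegative quasiconvex integrals with $p$-growth are lower semicontinuous along sequences which converge in measure and have $\|\nabla u_k\|_{L^p}+\hs(S_{u_k})$ bounded \cite{Amb,Kr99}. By monotone convergence, (d) implies (b).
\end{proof}

\section{The fundamental estimate under the constraint}\label{gluing}

We first show that a volume-preserving map with small cracks can attain any Lipschitz boundary datum.

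\begin{lem}\label{fill}
Let $Q$ be a cube of side $\rho$, let $z\colon Q\to\R^n$ be Lipschitz with constant $L$, and let $\eta>0$. There is a bounded map $\tilde z\in SBV^p(Q)$, with the same trace as $z$ on $\partial Q$, such that
$$
\det\nabla\tilde z=1\ \text{ a.e.},\qquad\hs(S_{\tilde z})\le\eta\rho^{n-1},\qquad\int_Q\Phi(\nabla\tilde z)\,dx\le C_{L,\eta}\,\rho^n .
$$
\end{lem}

\begin{proof}
By scaling we may take $\rho=1$. By polar decomposition, every $\xi\in SL(n)$ is a product of at most $C(1+\log|\xi|)$ elements of a fixed compact subset of $SL(n)$. So $(\Phi3)$ gives $q\ge1$ with $\Phi(\xi)\le C|\xi|^q$ on $SL(n)$.

Take a Whitney triangulation of the open cube. Its simplices $\Delta$ have finitely many shapes, and their diameters $d_\Delta$ are comparable to $\dist(\Delta,\partial Q)$. At most $C2^{j(n-1)}$ of them have $2^{-j}\le d_\Delta<2^{1-j}$. After barycentric subdivision, each vertex has a label in $\{0,\dots,n\}$ and every simplex carries all labels.

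Let $z_1$ be the piecewise affine interpolation of $z$. Let $z_2$ be piecewise affine, with value $0$ at the vertices labelled $0$, and value $\dist(b,\partial Q)e_i$ at a vertex $b$ labelled $i\ge1$. Then $|\nabla z_1|\le CL$, $|\nabla z_2|\le C$, and $|\det\nabla z_2|\ge1/C$. If $\Lambda$ is a large multiple of $1+L$, the map $z_3:=z_1+\Lambda z_2$ satisfies $|\det\nabla z_3|\ge2$ on every simplex.

Fix $\Delta$ and place the origin at its barycentre. Let $r(x)$ be the Minkowski functional of $\Delta$, let $a_\Delta$ be the affine map that agrees with $z_3$ on $\Delta$, and set $\delta:=1/\det\nabla a_\Delta\in[-\frac12,\frac12]$. The map
$$
\psi(x):=\big(1-\delta+\delta\, r(x)^n\big)^{1/n}\frac{x}{r(x)}
$$
is the identity on $\partial\Delta$ and satisfies $|\nabla\psi|\le C/r$. A map of the form $s(r)x/r$ has Jacobian $s^{n-1}s'/r^{n-1}$, so $\det\nabla\psi=\delta$.

For small $t>0$ put $t_\Delta:=t\,d_\Delta^{1/(2q)}$. Define $\tilde z:=a_\Delta\circ\psi$ on $\Delta\setminus t_\Delta\Delta$, and $\tilde z(x):=a_\Delta(0)+x$ on $t_\Delta\Delta$. Then $\det\nabla\tilde z=1$, and $\tilde z$ is continuous across the faces of the triangulation. Moreover,
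$$
\hs(S_{\tilde z})\le Ct^{n-1}\sum_{j\ge0}2^{-j(n-1)/(2q)},\qquad
\int_Q\Phi(\nabla\tilde z)\,dx\le C\Big(\frac\Lambda t\Big)^q\sum_{j\ge0}2^{-j}2^{j/2}.
$$
Since $|\tilde z-z|\le C\Lambda\dist(\cdot,\partial Q)$, the map $\tilde z$ is bounded, lies in $SBV^p(Q)$, and has trace $z$. It remains to take $t$ small.
\end{proof}

\begin{prop}[Subadditivity]\label{sub}
Let $E_k$ be the functionals with integrands $f_k\in\mathcal F$ and $g_k\in\mathcal G$, and let $E''$ be their $\Gamma$-limsup in $L^0$. If $A',A,B\in\A$ and $A'\subset\subset A$, then
$$E''(u,A'\cup B)\le E''(u,A)+E''(u,B)\qquad\text{for every }u\in L^0 .$$
\end{prop}

\begin{proof}
Let $u_k\to u$ and $v_k\to u$ be optimal sequences on $A$ and $B$, with bounded energies, and fix $\eta>0$. Choose a polyhedral open set $U$ with $A'\subset\subset U\subset\subset A$. Up to a set of area $\eta$, cover $\partial U\cap B$ by finitely many disjoint closed $(n-1)$-cubes $\Sigma\subset B$, each in the interior of a face of $U$. For small $r$, the boxes $R=\Sigma\times(-r,r)$ are disjoint, lie in $A\cap B$, meet $U$ in their lower halves, and have total lateral area less than $\eta$. Outside the boxes set $w_k:=u_k$ on $U$ and $w_k:=v_k$ off $U$.

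Fix a box. Composing $u_k$ and $v_k$ with a $C^1_c$ map equal to the identity on a large ball gives bounded sequences in $BV(R)$. By Lipschitz approximation \cite[Theorem~5.34]{AFP} there are maps $\bar u_k,\bar v_k$, with Lipschitz constant $L$ independent of $k$, which for large $k$ differ from $u_k,v_k$ on sets of measure at most $\eta|R|$.

Choose $\rho_k\to0$ so slowly that $|R\cap\{|u_k-v_k|>\rho_k\}|\to0$, and so that the side of $\Sigma$ is a multiple of $\rho_k$. By Fubini's Theorem there is $t_k\in(-r,0)$ with the following property. On the two sections at heights $t_k$ and $t_k+\rho_k$, outside a set of area $C\eta\hs(\Sigma)$, the traces of $u_k,v_k$ equal $\bar u_k,\bar v_k$ and differ from each other by at most $\rho_k$.

Let $\Pi_k$ be the projection onto $\overline B_{\rho_k}$. On the layer between the two sections, the map
$$
z_k:=\bar u_k+\frac{x_n-t_k}{\rho_k}\,\Pi_k(\bar v_k-\bar u_k)
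$$
has Lipschitz constant at most $3L+1$. Divide the layer into cubes of side $\rho_k$, and define $w_k$ in each cube by applying Lemma~\ref{fill} to $z_k$. In the rest of $R$ set $w_k:=u_k$ below the layer and $w_k:=v_k$ above it.

Then $w_k\to u$ in measure. The new cracks have area at most $C\eta$, with $C$ depending only on $U$. The volume energy in the layers is $O(\rho_k)$. We conclude by letting $k\to+\infty$ and then $\eta\to0+$.
\end{proof}

\section{Upper bounds for the $\Gamma$-limit}\label{upper}

Given $(f_k)\subset\mathcal F$, let $W_k$ be the functional with integrands $f_k$ and $g\equiv c_5$. We set
$$\mu_u(A):=c_2\int_A\Phi(\nabla u)\,dx+c_5\hs(S_u\cap A),$$
so that $W_k(u,A)\le\mu_u(A)$. We also fix a countable dense set $D\subset\G$.

\begin{rem}\label{cut}
Let $\xi\in\G$ and let $w_k\to\ell_\xi$ in measure, with $W_k(w_k,A)$ bounded. For every $s>0$, the integral of $|\nabla w_k-\xi|$ over $A\cap\{|w_k-\ell_\xi|>s\}$ tends to $0$. By the Coarea Formula there are $s_k\to0$ with $\hs(A\cap\partial^*\{|w_k-\ell_\xi|>s_k\}\setminus S_{w_k})\to0$. Replacing $w_k$ by $\ell_\xi$ on these level sets makes the convergence uniform. It increases each of the two terms of the energy by at most $o(1)$.
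\end{rem}

\begin{prop}[Volume term]\label{vol}
There are a subsequence of $(W_k)$ and a function $f_\infty\in\mathcal F$ with the following properties. Whenever $\mu_u(A)<+\infty$, the $\Gamma$-liminf and the $\Gamma$-limsup of $W_k(\cdot,A)$ at $u$ have a common value $W(u,A)$, and
\begin{itemize}
\item[(a)] $W(\ell_\xi,A)=\int_Af_\infty(x,\xi)\,dx$ for every $\xi\in\G$;
\item[(b)] $W(u,A)\le\int_Af_\infty(x,\nabla u)\,dx+c_5\hs(S_u\cap A)$;
\item[(c)] for a.e.\ $x$, $f_\infty(x,\xi)\le\langle\pi,f_\infty(x,\cdot)\rangle$ for all $\xi\in\G$ and $\pi\in\mathscr J(\xi)$.
\end{itemize}
\end{prop}

\begin{proof}
\textit{Step 1: Proof of (a).} Along a subsequence, the $\Gamma$-liminf $W'$ and the $\Gamma$-limsup $W''$ have the same inner regular envelope \cite[Theorem~16.9]{DM}. Let $\mu_u(A)<+\infty$, let $K$ be compact, and let $K\subset A'\subset\subset A$. Proposition~\ref{sub} gives $W''(u,A)\le W''(u,A')+\mu_u(A\setminus K)$. Hence $W''(u,\cdot)$ is inner regular and equals $W'(u,\cdot)$ on the open subsets of $A$. By the De Giorgi--Letta criterion \cite[Theorem~14.23]{DM}, it extends to a measure $W(u,\cdot)\le\mu_u$.

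For $\xi\in D$ let $f_\infty(\cdot,\xi)$ be the density of $W(\ell_\xi,\cdot)$. It satisfies $(f1)$ by (P1). By \eqref{kappa}, $W(\ell_{Z\xi},\cdot)\le\kappa(Z)W(\ell_\xi,\cdot)$. After a change on a null set, $f_\infty$ therefore extends by continuity to an element of $\mathcal F$, and (a) holds.

\smallskip
\textit{Step 2: Proof of (b).} Fix $\xi\in D$ and a ball $B\subset\subset A$. Let $w_k$ be a recovery sequence for $\ell_\xi$ on $B$, converging uniformly (Remark~\ref{cut}). The measures $W_k(w_k,\cdot)$ converge narrowly on $B$ to $f_\infty(x,\xi)dx$. Indeed, their total masses converge and the liminf inequality holds on open subsets.

Put $\varphi_k:=\xi^{-1}w_k$ and $u_k^a:=u(\varphi_k+a)$, where $a\in B_r$ and $r$ is small. By Lemma~\ref{chain} and \eqref{kappa},
$$f_k(x,\nabla u_k^a)\le\kappa\big(\nabla u(\varphi_k+a)\xi^{-1}\big)f_k(x,\nabla w_k).$$
We also have $\kappa\ge1$ and $|\nabla\varphi_k|\le C_\xi f_k(x,\nabla w_k)$. Let $H_u$ be the restriction of $\hs$ to $S_u$. Using \eqref{chainest} for the surface term, we obtain
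$$
\limsup_{k\to+\infty}\int\theta_r(a)W_k(u_k^a,B)\,da\le\int_B\Big(\theta_r*\kappa(\nabla u\,\xi^{-1})+C_\xi\,\theta_r*H_u\Big)f_\infty(x,\xi)\,dx .
$$
The average in $a$ of $\int_B\min\{1,|u_k^a-u|\}dx$ tends to $0$ as $k\to+\infty$ and then $r\to0+$. Let $r=r_k\to0$ slowly, and choose $a=a_k$ by Markov's inequality. This gives
$$
W(u,B)\le\int_B\kappa(\nabla u\,\xi^{-1})f_\infty(x,\xi)\,dx+C_\xi\hs(S_u\cap\overline B).
$$
So, for a.e.\ $x$, the density of $W(u,\cdot)$ with respect to Lebesgue measure is at most $\kappa(\nabla u(x)\xi^{-1})f_\infty(x,\xi)$ for every $\xi\in D$. Let $\xi\to\nabla u(x)$. Since the singular part of $W(u,\cdot)$ is bounded by that of $\mu_u$, we obtain (b).

\smallskip
\textit{Step 3: Proof of (c).} For $M\in\mathbb N$ put $h_M(x,\cdot):=\max\{f_\infty(x,\cdot),c_2(2\Phi-M)\}$. The difference $h_M(x,\cdot)-c_2(2\Phi-M)$ vanishes outside the compact set $\{\Phi\le M\}$. It is thus a bounded measurable function of $x$ with values in a separable Banach space. Let $x_0$ be a Lebesgue point of all these functions and of $f_\infty(\cdot,\xi)$ for all $\xi\in D$, hence for all $\xi\in\G$.

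Let $(u_j)$ be admissible on $O$, with limit $\ell_\xi$ and finite $\Phi$-energy. Rescale it to $x_0+\rho O$. By (a), (b), and the lower semicontinuity of $W'$,
$$
\int_{x_0+\rho O}f_\infty(x,\xi)\,dx\le\rho^n\liminf_{j\to+\infty}\int_Oh_M(x_0,\nabla u_j)\,dy+o(\rho^n).
$$
Hence this liminf is at least $|O|f_\infty(x_0,\xi)$. It is also at least $|O|c_2(2\Phi(\xi)-M)$, because $\Phi\in\mathscr S$. Therefore $h_M(x_0,\cdot)\in\mathscr S$, and $h_M(x_0,\xi)\le\langle\pi,h_M(x_0,\cdot)\rangle$ for $\pi\in\mathscr J(\xi)$. We let $M\to+\infty$ and use dominated convergence.
\end{proof}

For a constant sequence $f_k=f$, the functional $W$ is the lower semicontinuous envelope, and $f_\infty\le f$. Properties (b) and (c) then give the following bound.

\begin{cor}\label{relax}
Let $f\in\mathcal F$ and $v\in W^{1,p}(A,\R^n)$. Let $(m_x)$ be a Young measure with $m_x\in\mathscr J(\nabla v(x))$ for a.e.\ $x$. Then the lower semicontinuous envelope of $\int_Af(x,\nabla u)dx+c_5\hs(S_u\cap A)$, evaluated at $v$, is at most $\int_A\langle m_x,f(x,\cdot)\rangle dx$.
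\end{cor}

We turn to the surface term. The construction is a volume-preserving version of the jump transfer of \cite{FL}.

\begin{prop}[Surface term]\label{surf}
Let $\omega$ satisfy \eqref{ghom}, let $\e_k\to0+$, and let $E''$ be the $\Gamma$-limsup of $E^\infty_{\e_k}(\omega)$. If $\mu_u(A)<+\infty$, then
$$E''(u,A)\le c_2\int_A\Phi(\nabla u)\,dx+\int_{S_u\cap A}g_{\hom}([u],\nu_u)\,d\hs .$$
\end{prop}

\begin{proof}
Fix $\eta>0$ with $1/\eta\in\mathbb N$. For $\hs$-a.e.\ $x\in S_u\cap A$, the set $S_u$ has an approximate tangent plane at $x$, the traces $u^\pm(x)$ exist, and $\int_{x+B_\rho}\Phi(\nabla u)dy=o(\rho^{n-1})$. We may also assume that $x$ is a Lebesgue point of $g_{\hom}([u],\nu_u)$ on $S_u$. Fix such a point and put $\zeta:=[u](x)$, $\nu:=\nu_u(x)$. We use coordinates centred at $x$ and adapted to $Q^\nu_1(x)$. Let
$$R:=(-\rho/2,\rho/2)^{n-1}\times(-\eta\rho,\eta\rho).$$

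Choose a smooth increasing diffeomorphism $s\colon[-\eta,\eta]\to[\eta/2,\eta]$ equal to the identity near $\eta$. Set
$$\psi_+(y):=\big(s'(y_n/\rho)^{-1/(n-1)}y',\ \rho s(y_n/\rho)\big),$$
and let $\psi_-$ be its conjugate by the reflection $y_n\mapsto-y_n$. These maps preserve volume and are bi-Lipschitz uniformly in $\rho$. They send $R$ into $B_{C\rho}\cap\{\pm y_n\ge\eta\rho/2\}$. Hence $u_\pm:=u\circ\psi_\pm$ satisfy
$$
\int_R\Phi(\nabla u_\pm)dy+\hs(S_{u_\pm}\cap R)=o(\rho^{n-1}),\qquad|R\cap\{|u_\pm-u^\pm(x)|>\eta/2\}|=o(\rho^n).
$$
Moreover, $u_+=u$ near the top face of $R$ and $u_-=u$ near the bottom face.

By the Coarea Formula and the trace inequality, there is $t\in(\eta/2,\eta)$ such that the sets $R\cap\{|u_\pm-u^\pm(x)|>t\}$ have perimeter $o(\rho^{n-1})$ in $\R^n$. On these sets we replace $u_\pm$ by $u^\pm(x)+y$. For small $\rho$ we then have $|u_\pm-u^\pm(x)|\le\eta$ on $R$.

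Tile $R\cap\{|y_n|<\eta\rho/2\}$ with cubes of side $\eta\rho$. In each cube take an almost minimiser of the problem in \eqref{ghom}, rescaled by $\e_k$, and extend by $u_{x,\zeta,\nu}$. This gives $z_k\in SBV_{\rm pc}(R)$ whose surface energy tends to $\rho^{n-1}g_{\hom}(\zeta,\nu)$. Up to a null set, the reduced boundary of $\{z_k=0\}$ in $R$ is contained in $S_{z_k}$ \cite[Theorem~4.23]{AFP}. Define
$$
u_k:=u_-\ \text{ on }R\cap\{z_k=0\},\qquad u_k:=u_+-\zeta+z_k\ \text{ on }R\cap\{z_k\ne0\},\qquad u_k:=u\ \text{ off }R .
$$
On $S_{z_k}$ we have $|[u_k]-[z_k]|\le2\eta$. The rest of $S_{u_k}\cap\overline R$ has area at most $C\eta\rho^{n-1}+o(\rho^{n-1})$, where the first term comes from the lateral faces. So, for small $\rho$,
$$
\limsup_{k\to+\infty}E^\infty_{\e_k}(u_k,\overline R)\le\int_{S_u\cap R}\big(g_{\hom}([u],\nu_u)+C\eta+C\sigma_2(2\eta)\big)\,d\hs ,
$$
with $C$ independent of $\eta$.

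By Morse's Covering Theorem (see \cite{FoLe}), finitely many disjoint boxes of this kind, with $\rho<\eta$, cover $S_u\cap A$ up to area $\eta$. Their total volume is $O(\eta)$. We modify $u$ in all of them and conclude by a diagonal argument as $\eta\to0+$.
\end{proof}

\section{Proof of the homogenisation result}\label{proofhom}

We shall define $f_{\hom}$ by minimising over stationary random Young measures. First we put a topology on the environment.

For $l\in\mathbb N$ let $\phi_l(\omega)(y,\xi):=f^l(\omega,y,\xi)\min\{1,(l-|\xi|)_+\}$. These bounded functions increase to $f$. We regard $\phi_l(\omega)$ as an element of the separable space $L^1(Y;C_0(\M))$. The map $\omega\mapsto(\phi_l(\tau_z\omega))_{l,z}$ takes values in a Polish space and determines $f(\omega,x,\cdot)$ for a.e.\ $x$. When dealing with the volume term we replace $\Omega$ by this space and $P$ by its image. Then $\tau_z$ and $\phi_l$ are continuous.

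Let $\mathfrak M$ be the space of positive measures on $\R^n\times\M$ whose first marginal is at most Lebesgue measure. With the vague topology it is compact and metrisable. The function
$$
\mathcal E(\omega,m):=\int_{Y\times\M}f(\omega,y,\xi)\,dm=\sup_l\int_{Y\times\M}\phi_l(\omega)\,dm
$$
is a supremum of continuous functions on $\Omega\times\mathfrak M$. The group $\Z^n$ acts on this space by $\tau_z$ and by translation of $m$.

For $\xi\in\G$, let $\mathscr Q(\xi)$ be the set of invariant probability measures $\mathbf Q$ on $\Omega\times\mathfrak M$ such that
\begin{itemize}
\item[(i)] the first marginal is $P$, and $\langle\mathbf Q,\mathcal E\rangle<+\infty$;
\item[(ii)] almost surely $m=dy\otimes m_y$, where $m_y$ has barycentre $\nabla v(y)$ for some $v\in W^{1,p}_{\rm loc}(\R^n,\R^n)$, and $m_y\in\mathscr J(\nabla v(y))$ for a.e.\ $y$;
\item[(iii)] the law of the spatial mean $G$ of $\nabla v$ belongs to $\mathscr J(\xi)$.
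\end{itemize}
The mean in (iii) exists by the Ergodic Theorem. More precisely, (i) and (ii) give invariant random variables $G$ and $e$, with $\langle\mathbf Q,e\rangle=\langle\mathbf Q,\mathcal E\rangle$, such that almost surely, for every cube $Q$,
\begin{equation}\label{erg}
\nabla v(\cdot/\e)\rightharpoonup G\ \text{ in }L^p(Q),\qquad\int_Q\langle m_{x/\e},f(\omega,x/\e,\cdot)\rangle\,dx\to e|Q|\qquad\text{as }\e\to0+.
\end{equation}
We define
$$f_{\hom}(\xi):=\inf\{\langle\mathbf Q,\mathcal E\rangle:\mathbf Q\in\mathscr Q(\xi)\}.$$
The choice $m_y=\delta_\xi$ gives $f_{\hom}\le c_2\Phi$. The class $\mathscr S$ is invariant under $h\mapsto h(Z\,\cdot)$ for $Z\in\G$. So left multiplication by $Z$ maps $\mathscr Q(\xi)$ into $\mathscr Q(Z\xi)$. Hence $f_{\hom}$ satisfies $(f2)$ and is continuous on $\G$.

\begin{lem}\label{ub}
For $P$-a.e.\ $\omega$ the following holds. Let $\e_k\to0+$, and let $f_\infty$ be given by Proposition~\ref{vol} for $f_k(x,\xi):=f(\omega,x/\e_k,\xi)$. Then $f_\infty(x,\cdot)\le f_{\hom}$ for a.e.\ $x$.
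\end{lem}

\begin{proof}
By continuity it suffices to treat one $\xi\in D$ and one $\mathbf Q$ from a minimising sequence for $f_{\hom}(\xi)$. For a Borel set $S$, the measure $\mathbf Q(\omega\in\cdot\,,(G,e)\in S)$ is invariant and at most $P$. By ergodicity it is a multiple of $P$. So $(G,e)$ is independent of $\omega$.

For $P$-a.e.\ $\omega$, the conditional measure $\mathbf Q^\omega$ therefore gives $(G,e)$ the same law as $\mathbf Q$, and (ii) and \eqref{erg} hold $\mathbf Q^\omega$-almost surely. Fix such an $\omega$, and a measure $m$ satisfying (ii) and \eqref{erg} with $G\in\G$.

Up to additive constants, $v_k:=\e_kv(\cdot/\e_k)$ converges to $\ell_G$. The $\Gamma$-limit does not change if each $W_k$ is replaced by its lower semicontinuous envelope. Corollary~\ref{relax} and \eqref{erg} thus give $W(\ell_G,Q)\le e|Q|$ for every cube $Q$. This means that $f_\infty(x,G)\le e$ for a.e.\ $x$. We integrate with respect to $\mathbf Q^\omega$ and use (iii) and Proposition~\ref{vol}(c). The result is $f_\infty(x,\xi)\le\langle\mathbf Q,\mathcal E\rangle$ for a.e.\ $x$.
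\end{proof}

In particular $f_{\hom}\ge c_1\Phi$, and so $f_{\hom}\in\mathcal F$.

\begin{lem}\label{lb}
For $P$-a.e.\ $\omega$ the following holds. If $\e_k\to0+$, $\lambda_k\to+\infty$, $u_k\to u$ in measure, and $\hs(S_{u_k}\cap A)$ is bounded, then
$$\liminf_{k\to+\infty}\int_Af^{\lambda_k}(\omega,x/\e_k,\nabla u_k)\,dx\ge\int_Af_{\hom}(\nabla u)\,dx .$$
\end{lem}

\begin{proof}
By the Ergodic Theorem, a.e.\ $\omega$ has the following property. If $x$ has a continuous density with compact support, the law of $\tau_{\lfloor x/\e\rfloor}\omega$ converges to $P$ as $\e\to0+$. Fix such an $\omega$.

\smallskip
\textit{Step 1: Blow-up.} We may assume that the integrals are bounded and that the integrands converge weakly$^*$ to a measure $\mu$. We may also assume that the measures $\hs|_{S_{u_k}}$ converge. Let $x_0$ be a point where both limits have finite density and $u$ is approximately differentiable. Put $\xi:=\nabla u(x_0)$, and let $e_0$ be the density of $\mu$. We must show that $f_{\hom}(\xi)\le e_0$.

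Let $x$ have density $\chi$. By a diagonal argument we find $\rho_k\to0$ with $\e_k/\rho_k\to0$ and with the following three properties.
\begin{itemize}
\item The maps $w_k:=(u_k(x_0+\rho_k\cdot)-u(x_0))/\rho_k$ are admissible on $B_2$ with limit $\ell_\xi$. Indeed, their cracks have area $O(\rho_k)$.
\item $\E f^{\lambda_k}\big(\omega,(x_0+\rho_kx)/\e_k,\nabla w_k(x)\big)\to e_0$.
\item If $z_k:=\lfloor(x_0+\rho_kx)/\e_k\rfloor$, the law of $\tau_{z_k}\omega$ converges to $P$.
\end{itemize}
Along a subsequence the laws of $\nabla w_k(x)$ converge to some $\bar\pi$. Since $f^\lambda\ge(c_1\Phi)^\lambda$, we have $c_1\langle\bar\pi,\Phi\rangle\le e_0$.

\smallskip
\textit{Step 2: A stationary limit.} Extend $\nabla u_k$ by $0$ outside $A$, and let $\mathbf Q_k$ be the law of
$$\big(\tau_{z_k}\omega,\ dy\otimes\delta_{\nabla u_k(\e_k(z_k+y))}\big).$$
A subsequence converges to a measure $\mathbf Q$ with first marginal $P$. A fixed shift changes $\mathbf Q_k$ by $O(\e_k/\rho_k)$ in total variation, so $\mathbf Q$ is invariant. Testing with $\phi_l$ gives $\langle\mathbf Q,\mathcal E\rangle\le e_0$. This proves (i).

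Given a ball $O$ and $L,\delta>0$, consider the measures in $\mathfrak M$ which over $O$ have the form $dy\otimes\delta_{\nabla w}$, with $\int_O\Phi_0(\nabla w)dy\le L$ and $\hs(S_w)\le\delta$. Let $\mathfrak K_{L,\delta}$ be the closure of this set. By Markov's inequality, $\liminf_k\mathbf Q_k(m\in\mathfrak K_{L,\delta})\ge1-C_O/L$. Hence $\mathbf Q$-almost surely $m\in\bigcup_L\bigcap_\delta\mathfrak K_{L,\delta}$. By (P2), such an $m$ is generated on $O$ by an admissible sequence. Remark~\ref{young} now gives (ii).

The barycentre is a continuous map from $\mathfrak K_{L,1}$ to $H^{-1}(O)$. Combining this with the first limit in \eqref{erg}, we obtain the following. If $r_k\rho_k/\e_k\to+\infty$ slowly enough, the fields $\nabla w_k(x+r_k\cdot)$ converge in law in $H^{-1}(B_1)$ to the constant $G$. We can choose such $r_k\to0$ among the powers of $2$. Theorem~\ref{jensen} gives $\xi\in\G$ and (iii). Hence $\mathbf Q\in\mathscr Q(\xi)$ and $f_{\hom}(\xi)\le e_0$.
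\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
Fix $\omega$ for which Lemmas~\ref{ub} and~\ref{lb} hold, as well as the results of \cite{CDSZ2} for the integrands $c_1|\xi|^p$ and $g$.

Let $u_k\to u$ with bounded energies, and let $\mu$ be a weak$^*$ limit of the energy measures on $A$. By Lemma~\ref{lb}, $\mu\ge f_{\hom}(\nabla u)dx$. Since $f^\lambda\ge c_1|\xi|^p$, \cite{CDSZ2} gives $\mu\ge g_{\hom}([u],\nu_u)\hs|_{S_u}$. These two measures are mutually singular, so the liminf inequality follows.

For the limsup inequality it suffices to take $\lambda_k=+\infty$ and $\mu_u(A)<+\infty$. By the Urysohn property we may pass to the subsequence of Proposition~\ref{vol}. Let $K\subset S_u\cap A$ be compact, and let $A_1\subset A$ be an open neighbourhood of $K$. By Propositions~\ref{sub}, \ref{vol}, \ref{surf} and Lemma~\ref{ub},
$$
E''(u,A)\le E''(u,A_1)+W(u,A\setminus K)\le E_{\hom}(u,A)+c_2\int_{A_1}\Phi(\nabla u)\,dx+c_5\hs(S_u\cap A\setminus K).
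$$
The last two terms can be made arbitrarily small.

It remains to prove \eqref{cell}. By Lemma~\ref{lb} and a diagonal argument, both limits are at least $f_{\hom}(\xi)$. Conversely, let $\xi\in\G$ and take a recovery sequence for $\ell_\xi$ on $Q_1$. By Lemma~\ref{lb} and $g\ge c_4$, the area of its cracks tends to $0$. By Remark~\ref{cut} it can be made uniformly convergent. After rescaling it is a competitor for $m_\delta(\xi,1/\e_k)$ for large $k$. Since $(\e_k)$ is arbitrary, \eqref{cell} follows.
\end{proof}

\section{A G\aa rding inequality under the constraint}\label{garding}

We call $h\in\mathscr S$ \emph{regular} if it is smooth on $\G$ and the derivatives up to order three of $(Z,Z')\mapsto h(Z\xi Z')$ are bounded by $C\Phi(\xi)$, locally uniformly on $\G\times\G$. When $\G=SL(n)$, derivatives of $h$ refer to its $0$-homogeneous extension to $GL^+(n)$. For $Z\in\G$ we set
$$V(Z):=|Z-I|^2\ \text{ if }|Z-I|\le1/2,\qquad V(Z):=\Phi(Z)\ \text{ otherwise}.$$
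Then $|Z-I|^2+|Z-I|^p\le CV(Z)$.

\begin{prop}\label{G}
Let $h\in\mathscr S$ be regular, let $K\subset\G$ be compact, and let $\e>0$. There is $C_\e$ such that
$$
\int\chi\big(h(\nabla v)-h(\alpha)-Dh(\alpha)[\nabla v-\alpha]\big)dy\ge-\e\int\chi\,V(\alpha^{-1}\nabla v)\,dy-C_\e\int_{B_1}|v-\ell_\alpha|^2dy
$$
for every $\alpha\in K$ and every $v\in W^{1,p}(B_1,\R^n)$ with $\int\chi\,\Phi(\nabla v)dy<+\infty$.
\end{prop}

\begin{proof}
\textit{Step 1: Pointwise estimates.} For $Z,F\in\G$ put
$$R(Z,F):=h(ZF)-h(F)-Dh(F)[(Z-I)F].$$
We use Taylor's formula when $|Z-I|\le1/2$, and $(\Phi3)$ with the regularity of $h$ otherwise. This gives
\begin{align}
|R(Z,F)|&\le CV(Z)\Phi(F),\label{r1}\\
|R(Z,F)-R(Z,I)|&\le CV(Z)\big(V(F)^{1/2}+V(F)\big).\label{r2}
\end{align}
In the same way, if $Z'\in\G$ and $\delta:=|Z'-I|$ is small,
\begin{equation}\label{r3}
V(ZZ')\le C(V(Z)+\delta^2),\qquad|R(ZZ',I)-R(Z,I)|\le C\delta\big(\delta+V(Z)^{1/2}+V(Z)\big).
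\end{equation}
Since $h$ is superlinear, we also have $R(Z,I)\ge-C$.

\smallskip
\textit{Step 2: Reduction to a local inequality.} The function $h(\alpha\,\cdot)$ is a regular element of $\mathscr S$. Its remainder $R(Z,I)$ changes by at most $C|\alpha-\alpha'|V(Z)$ when $\alpha$ is replaced by a nearby $\alpha'$. By a finite covering of $K$ we may therefore assume $\alpha=I$. We claim that for every $\e>0$ there is $C_\e$ such that
\begin{equation}\label{loc}
\int\theta\,R(\nabla v,I)\,dy\ge-\e\int_{B_1}V(\nabla v)\,dy-C_\e\int_{B_1}|v-\id|^2dy
\end{equation}
whenever $v\in W^{1,p}(B_1,\R^n)$ and $\Phi(\nabla v)\in L^1(B_1)$.

Assume this for the moment. Apply \eqref{loc}, rescaled, on the ball with centre $x$ and radius $r(x):=\e\sqrt{\chi(x)}$. Multiply by $\chi(x)$ and integrate over $\{\chi>0\}$. Since $\sqrt\chi$ is Lipschitz, on each such ball we have $\chi=(1+O(\e))\chi(x)$. So the resulting weight of $R$ is $(1+O(\e))\chi$. The weight of $V$ is at most $C\e\chi$, and the weight of $|v-\id|^2$ is at most $CC_\e/\e^2$. As $|R(Z,I)|\le CV(Z)$, the proposition follows.

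\smallskip
\textit{Step 3: A sequence of counterexamples.} Suppose that \eqref{loc} fails for some $\e$. Then there is a sequence of maps $v$, whose index we omit, for which it fails with constants tending to $+\infty$. Put
$$w:=v-\id,\qquad e:=\int_{B_1}V(\nabla v)\,dy>0 .$$
The left-hand side of \eqref{loc} is at least $-C\min\{1,e\}$. Hence $e$ is bounded and
\begin{equation}\label{bad}
\int\theta\,R(\nabla v,I)\,dy<-\e e,\qquad\|w\|_{L^2}^2=o(e).
\end{equation}
In particular $v\rightharpoonup\id$ in $W^{1,p}$. We apply \eqref{L} on the balls $\{\theta>t\}$ and use Fatou's Lemma. This shows that the liminf of the integral in \eqref{bad} is nonnegative. Therefore $e\to0$. Since $\|\nabla w\|^p_{L^p}\le Ce$ and $p\ge2$, Ehrling's inequality gives $\|w\|^p_{L^p}=o(e)$.

\smallskip
\textit{Step 4: A random map with negligible drift.} Let $a$ have density $\theta$. For $x\in B_{1/2}$ the mean of $v(x+a)-a$ is $\bar v(x):=x+(w*\theta)(x)$. We have $\|\bar v-\id\|_{C^2}=o(\sqrt e)$. We claim that there is a smooth map $\Theta\colon B_{1/4}\to B_{1/2}$ with
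\begin{equation}\label{Theta}
\nabla\Theta\in\G,\qquad\|\Theta-\id\|_{C^1}=o(\sqrt e),\qquad\|\bar v\circ\Theta-\id\|_{C^1}=o(e).
\end{equation}
If $\G=GL^+(n)$ we take $\Theta:=\bar v^{-1}$.

Let $\G=SL(n)$. The identity $\det(I+\nabla w)=1$ expresses $-\operatorname{div}w$ as a sum of minors of $\nabla w$ of orders $j\ge2$. For $i\le n-1$ we have $|\adj_i\nabla w|\le C(V(\nabla v)^{1/2}+V(\nabla v)^{1/p'})\in L^{p'}$. So each minor of order $j$ is the divergence of a field bounded by $C|w||\adj_{j-1}\nabla w|$ (see \cite{Ball77}). Hence
$$\|(\operatorname{div}w)*\theta\|_{C^1}\le C\big(\|w\|_{L^2}e^{1/2}+\|w\|_{L^p}e^{1/p'}\big)=o(e).$$
It follows that $J:=\det\nabla\bar v$ equals $1+o(e)$ in $C^1$. The map $\psi(x):=(\int_0^{x_1}J(t,x_2,\dots,x_n)dt,x_2,\dots,x_n)$ has Jacobian $J$ and equals $\id+o(e)$ in $C^1$. So $\Theta:=\psi\circ\bar v^{-1}$ satisfies \eqref{Theta}.

Fix $\vartheta\in C_c^\infty(B_{1/4})$ equal to $1$ on $B_{1/8}$, and define on $\R^n$
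$$\Psi_a(x):=x+\vartheta(x)\big(v(\Theta(x)+a)-a-x\big).$$
Taking expectations in $a$, we have, uniformly in $x$,
\begin{equation}\label{mom}
\begin{gathered}
|\E\Psi_a(x)-x|+|\E\nabla\Psi_a(x)-I|+\E|\Psi_a(x)-x|^2=o(e),\\
\E\big(|\nabla\Psi_a(x)-I|^2+|\nabla\Psi_a(x)-I|^p\big)\le Ce .
\end{gathered}
\end{equation}
For $x\in B_{1/8}$ we have $\nabla\Psi_a(x)=\nabla v(\Theta(x)+a)\nabla\Theta(x)\in\G$ almost surely. The density of $\Theta(x)+a$ differs from $\theta$ by at most $C|x|+o(1)$. By \eqref{r3} and \eqref{bad} we can therefore fix $r\in(0,1/16)$ such that, eventually along the sequence,
\begin{equation}\label{gain}
\E V(\nabla\Psi_a(x))\le Ce,\qquad\E R(\nabla\Psi_a(x),I)\le-\e e/2\qquad\text{for }x\in B_{2r}.
\end{equation}

\smallskip
\textit{Step 5: Composition.} Fix $t\in(0,1)$ and put $m:=\lfloor t/e\rfloor$. Let $a_1,\dots,a_m$ be independent copies of $a$. On $B_r$ define $X_0:=\id$ and $X_i:=\Psi_{a_i}\circ X_{i-1}$. Approximating $v$ by smooth maps and using Fubini's Theorem, we see that almost surely $X_i\in W^{1,p}(B_r)$ and
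$$F_i:=\nabla X_i=\nabla\Psi_{a_i}(X_{i-1})F_{i-1}.$$
By \eqref{mom}, $\E|F_i|^p\le(1+Ce)\E|F_{i-1}|^p$ at a.e.\ point. Also, $X_i(x)$ and $F_i(x)$ are martingales up to drifts of size $o(e)$ and $o(e)|F_{i-1}(x)|$ per step. Put $X^*(x):=\max_{i\le m}|X_i(x)-x|$. Doob's inequality gives
\begin{equation}\label{doob}
\E\int_{B_r}|X^*|^2dx\to0,\qquad\E\int_{B_r}|\nabla X^*|^pdx\le C .
\end{equation}

For fixed $x$, let $\hat F_i$ be the sequence $F_i(x)$ stopped at the first index at which $|X_i(x)-x|\ge r$. Before that index \eqref{gain} applies, so $\hat F_i\in\G$. Let $\tilde V$ be smooth on $\G$, equal to $|F-I|^2$ near $I$, positive away from $I$, and equal to $h$ outside a compact set. It is comparable to $V$, and its remainder satisfies \eqref{r1}. Hence
$$\E\tilde V(\hat F_i)\le\E\tilde V(\hat F_{i-1})+Ce\big(1+\E\tilde V(\hat F_{i-1})\big),$$
and so $\E V(\hat F_i)\le Ct$ for $i\le m$. The probability of stopping is $o(1)$. By \eqref{r2}, \eqref{mom}, and \eqref{gain},
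$$\E h(\hat F_i)-\E h(\hat F_{i-1})\le-\e e/2+Ce\sqrt t+o(e).$$
We sum over $i$ and fix $t$ small. Eventually $\E h(\hat F_m)\le h(I)-\e t/4$.

By the Coarea Formula and \eqref{doob}, there is a random level $s\in(r/2,r)$ such that the perimeter of $\{X^*\ge s\}$ in $B_r$ tends to $0$ in expectation. Define $X:=X_m$ on $\{X^*<s\}$ and $X:=\id$ elsewhere. Then
$$
\E\int_{B_r}h(\nabla X)\,dx\le|B_r|\big(h(I)-\e t/4\big)+o(1),\qquad\E\big(\hs(S_X)+\|X-\id\|_{L^2}\big)\to0 .
$$
Since $h\ge0$, we can select realisations which form an admissible sequence with limit $\id$ and with energy at most $|B_r|(h(I)-\e t/8)$. This contradicts \eqref{L} and proves \eqref{loc}.
\end{proof}

\begin{rem}\label{sob}
If $p>n$, then \eqref{doob} and the compact embedding of $W^{1,p}$ in $C^0$ give $\E\|X^*\|_\infty\to0$. The realisations can then be selected with $\{X^*\ge s\}$ empty. In this case the proof uses \eqref{L} only for sequences in $W^{1,p}$.
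\end{rem}

\section{Proof of Theorem~\ref{jensen}}\label{proofjensen}

Let $\mathscr X$ be the space of maps in $L^2(B_1,\R^n)$ with mean zero. For $v\in\mathscr X$ we set
$$\alpha(v):=-\int v\otimes\nabla\chi\,dy,\qquad\beta(v):=\|v-\ell_{\alpha(v)}\|_{L^2(B_1)} .$$
Thus $\alpha(v)$ is the average gradient of $v$, and $\beta(v)$ measures how far $v$ is from being linear. Both functions are continuous.

Let $x_i$ be the random points in (h) of Section~\ref{notation}. Given $v_0\in\mathscr X$, let $v_i$ be the map $2^iv_0(x_i+2^{-i}\cdot)$ minus its mean. This is a Markov chain. We write $\alpha_i:=\alpha(v_i)$ and $\beta_i:=\beta(v_i)$. Each step is a bounded linear operator which fixes the linear maps, so
\begin{equation}\label{step}
\beta_{i+l}+|\alpha_{i+l}-\alpha_i|\le C_l\,\beta_i .
\end{equation}
For $\phi\in L^1(B_1)$, the definition of $\chi$ gives
\begin{equation}\label{mart}
\int\chi(y)\,\phi(x_i+2^{-i}y)\,dy=\E\big[\phi(x_\infty)\,\big|\,y_0,\dots,y_{i-1}\big].
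\end{equation}
In particular, if $v_0\in W^{1,2}$, then $(\alpha_i)$ is a martingale which converges to $G:=\nabla v_0(x_\infty)$.

The next lemma is a version of Dorronsoro's estimate \cite{Dor}.

\begin{lem}\label{square}
If $v_0\in W^{1,2}(B_1,\R^n)$, then $\sum_i\E\beta_i^2\le C\|\nabla v_0\|^2_{L^2}$.
\end{lem}

\begin{proof}
Extend $v_0$ to $w\in W^{1,2}(\R^n)$ with $\|\nabla w\|_{L^2}\le C\|\nabla v_0\|_{L^2}$. The term $i=0$ is controlled by the Poincar\'e Inequality. For $i\ge1$ the density of $x_i$ is uniformly bounded. Hence
$$
\E\beta_i^2\le C4^i\int_{B_1}\int_{\R^n}\Big|w(x+2^{-i}y)-w(x)-2^{-i}\Big(\int\chi(z)\nabla w(x+2^{-i}z)dz\Big)y\Big|^2dx\,dy .
$$
By Plancherel's Theorem this is at most $C\int4^i\min\{|2^{-i}\zeta|^4,1\}|\hat w(\zeta)|^2d\zeta$. The sum over $i$ of these multipliers is at most $C|\zeta|^2$.
\end{proof}

From now on $(u_k)$ is as in Theorem~\ref{jensen}. We start the chain from the map $\tilde u_k$ of (P2), minus its mean, and we omit $k$ from the notation for the chain. Then $\alpha_0\to\xi$ and $\beta_0\to0$ as $k\to+\infty$.

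Let $\mathscr L$ be the set of all limits, along subsequences, of the laws of $v_{\sigma_k}$. Here each $\sigma_k$ is a bounded stopping time, which may use independent randomisation. We put
$$\bar T(v):=\int\chi\,T(\nabla v)\,dy,\qquad\gamma(M):=\langle\bar\pi,(\Phi-M)_+\rangle .$$
By $(\Phi2)$ there is a convex lower semicontinuous function $\Gamma_M\ge0$ with $\Gamma_M\circ T=(\Phi-M)_+$.

\begin{lem}\label{profile}
The laws of $v_{\sigma_k}$ are tight, and $\mathscr L$ is compact. Under every law in $\mathscr L$, almost surely $v\in W^{1,p}(B_1,\R^n)$ and $\Phi_0(\nabla v)\in L^1(B_1)$. Moreover, for every $M\ge0$,
\begin{equation}\label{tail}
\E\,\Gamma_M(\bar T(v))\le\gamma(M),\qquad\E\int\chi\,(\Phi(\nabla v)-M)_+dy\le\gamma(M).
\end{equation}
\end{lem}

\begin{proof}
Let $w_i$ be obtained from $u_k$ by the same rescaling and the same additive constant that give $v_i$ from $\tilde u_k$. The closed ball with centre $x_i$ and radius $2^{-i}$ contains $x_\infty$, which has a bounded density. We apply the weak-type maximal inequality. It shows that
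$$\sup_i\int_{B_1}\big(|\nabla v_i|^2+\Phi_0(\nabla w_i)\big)dy$$
is bounded in probability, and that $\sup_i|B_1\cap\{w_i\ne v_i\}|\to0$ in probability. We also have
$$\sum_i\E\hs(S_{w_i}\cap B_1)\le C\sum_i2^{-i}\hs(S_{u_k})\to0 .$$
The first bound gives tightness, uniformly in the stopping times. As $\mathscr L$ is closed, it is compact.

By (P1), every limit in law of the pair $(v_{\sigma_k},\bar T(w_{\sigma_k}))$ has the form $(v,\bar T(v))$, with $\Phi_0(\nabla v)\in L^1$. Let $0\le\Gamma\le\Gamma_M$ be convex and Lipschitz. By \eqref{mart} and Jensen's inequality,
$$\E\,\Gamma(\bar T(w_{\sigma_k}))\le\E\,\Gamma\big(T(\nabla u_k(x_\infty))\big).$$
The minors of $\nabla u_k$ are equi-integrable, so the right-hand side tends to $\langle\bar\pi,\Gamma\circ T\rangle\le\gamma(M)$. Letting $\Gamma$ increase to $\Gamma_M$ gives the first inequality in \eqref{tail}. For the second, apply the first to $\sigma_k+l$, let $l\to+\infty$, and use Fatou's Lemma.
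\end{proof}

We have $\chi_{I_k}\to\chi$ in $L^1$. By the bounds in the proof above, $\nabla w_{I_k}-\nabla v_{I_k}\to0$ in $H^{-1}(B_1)$ in probability. So hypothesis (b) gives
\begin{equation}\label{end}
\beta_{I_k}\to0\ \text{ in probability},\qquad\text{and the laws of }\alpha_{I_k}\text{ converge to }\pi .
\end{equation}
Lemma~\ref{profile}, with $\sigma_k=0$ and with $\sigma_k=I_k$, shows that $\xi\in\G$ and $\langle\pi,\Phi\rangle<+\infty$. It remains to prove that $h(\xi)\le\langle\pi,h\rangle$ for $h\in\mathscr S$.

\begin{proof}[Conclusion of the proof of Theorem~\ref{jensen}]
\textit{Step 1: Smoothing.} For $Z,Z'\in\G$, the function $h(Z\cdot Z')$ belongs to $\mathscr S$, by a linear change of variables. Average it in $Z$ and $Z'$ with respect to Haar measure, using smooth probability densities concentrated near $I$. By Fatou's Lemma the result is in $\mathscr S$. It is regular, because derivatives can be moved onto the densities. These averages converge pointwise to $h$ and are bounded by $C\Phi$.

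By dominated convergence we may thus assume that $h=h_1+t|\cdot|^2$, with $h_1\in\mathscr S$ regular and $t>0$. Testing \eqref{L} with simple laminates shows that $h_1$ is convex along rank-one segments in $\G$. Let $c$ be such that $h\le c\Phi$.

Fix $M>\Phi(\xi)$. Put $K:=\{\Phi\le M\}$ and $K_\eta:=\{\dist(\cdot,K)\le\eta\}$. Choose $\vartheta\in C_c^\infty(GL^+(n);[0,1])$ equal to $1$ near $\{\Phi\le4M\}$. If $\G=GL^+(n)$, set $\hat h:=\vartheta h$. If $\G=SL(n)$, extend $h$ by $0$-homogeneity and set $\hat h:=\vartheta\,(h+\Lambda(\det-1)^2)$.

A rank-one line tangent to $SL(n)$ lies in $SL(n)$. By compactness, in both cases we can therefore choose $\Lambda$ large and $\eta$ small so that
\begin{equation}\label{LH}
D^2\hat h(\alpha)[a\otimes b,a\otimes b]\ge t|a\otimes b|^2\qquad\text{for }\alpha\in K_\eta,\ a,b\in\R^n .
\end{equation}
The function $\hat h\ge0$ belongs to $C_c^\infty(\M)$, and
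\begin{equation}\label{diff}
0\le h-\hat h\le2c\,(\Phi-2M)_+\quad\text{on }\G .
\end{equation}

From now on $C$ may depend on $h$, $M$, and $(u_k)$, but not on the parameters chosen below. Fix $\e\in(0,1)$, and let $C_\e\ge1$ be given by Proposition~\ref{G} for the set $\{\Phi\le2M\}$. Reduce $\eta$ so that $\eta C_\e\le\e$, $K_{4\eta}\subset GL^+(n)$, and $K_{4\eta}\cap\G\subset\{\Phi<2M\}$. Fix an integer $N\ge1/\e$.

\smallskip
\textit{Step 2: Choice of a threshold.} We show that every sufficiently small $s\in(0,1)$ has three properties. The first is that, if $\beta_i\le s$, $\alpha_i\in K_\eta$, and $1\le l<2N$, then
\begin{equation}\label{short}
\E\big[\hat h(\alpha_{i+l})-\hat h(\alpha_i)\,\big|\,v_i\big]\ge-C\beta_i^2 .
\end{equation}
To see this, put $w(y):=\int\chi(z)(v_i-\ell_{\alpha_i})(y+2^{-l}z)dz$. The $L^2$ norm of $w$ on the support of $\chi_l$ is at most $\beta_i$. The increment $\alpha_{i+l}-\alpha_i$ has mean zero, and it is distributed as $\nabla w$ under the density $\chi_l$.

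By \eqref{LH} and Plancherel's Theorem, the quadratic form $D^2\hat h(\alpha_i)-t|\cdot|^2$ has nonnegative integral on $\nabla(\sqrt{\chi_l}\,w)$. Expanding the product gives
$$\int\chi_l\,D^2\hat h(\alpha_i)[\nabla w,\nabla w]\,dy\ge\frac t2\int\chi_l|\nabla w|^2dy-C\beta_i^2 ,$$
with $C$ independent of $l$. By \eqref{step}, for small $s$ the Taylor remainder of $\hat h$ is at most $\frac t4|\nabla w|^2$. This proves \eqref{short}.

Next, let $\bar C:=\max_{l<2N}C_l$, with $C_l$ as in \eqref{step}. By Lemma~\ref{square}, the measures $\sum_i\E[\beta_i^2\delta_{\beta_i}]$ on $[0,+\infty]$ are bounded. We pass to a subsequence along which they converge. The limit gives small mass to $[s,\bar Cs]$ when $s$ is small. So we may assume that $\bar Cs\le\eta$ and
\begin{equation}\label{entr}
\limsup_{k\to+\infty}\sum_i\E\big[\beta_i^2;\ s<\beta_i\le\bar Cs\big]\le\e .
\end{equation}

Finally, $\hat h\le2c(\Phi-M/2)_+$ outside $K$, and $\bar T(v)=T(\alpha(v))$ when $\beta(v)=0$. By \eqref{tail} and the compactness of $\mathscr L$, for small $s$ every law in $\mathscr L$ satisfies
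\begin{equation}\label{exit}
\E\big[\hat h(\alpha(v));\ \beta(v)\le s,\ \dist(\alpha(v),K)\ge\eta\big]\le2c\,\gamma(M/2)+\e .
\end{equation}
We fix such an $s$, and then an integer $J\ge1/(\e s^2)$.

\smallskip
\textit{Step 3: A stopping rule.} We move along the chain by short and long steps. A short step has a random length, uniform in $\{N,\dots,2N-1\}$ and independent of everything else. The $j$-th long step has a length $N_j$ which is specified below. At time $i=0$, and at the end $i$ of every step, we proceed as follows.
\begin{itemize}
\item If $i\ge I_k$, we stop (type 1).
\item If $i<I_k$ and $\beta_i\le s$, we stop when $\alpha_i\notin K_\eta$ (type 2). Otherwise we make a short step.
\item If $i<I_k$ and $\beta_i>s$, we make a long step, provided that the previous step was short and fewer than $J$ long steps have been made. Otherwise we stop (type 3).
\end{itemize}
Let $\sigma$ be the final time. Let $\tau_j$ be the starting time of the $j$-th long step, with $\tau_j=\infty$ if there is none. By \eqref{step},
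\begin{equation}\label{start}
s<\beta_{\tau_j}\le\bar Cs,\qquad\alpha_{\tau_j}\in K_{2\eta}.
\end{equation}
Note that we always stop when a long step ends with $\alpha_i\notin K_\eta$.

We choose $N_1,\dots,N_J$ in turn. The time $\tau_j$ depends only on $N_1,\dots,N_{j-1}$. Along a subsequence, the laws of $v_{\tau_j}$ on $\{\tau_j<\infty\}$ converge to a measure dominated by an element of $\mathscr L$. Let $\E_j$ and $\Pb_j$ refer to the chain started from this measure. By Lemmas~\ref{square} and~\ref{profile}, $\E_j\Phi(G)<+\infty$, and $\Pb_j$-almost surely
$$\beta_l\to0,\qquad\alpha_l\to G\in\G,\qquad\bar T(v_l)\to T(G)\qquad\text{as }l\to+\infty .$$
If $\Phi(G)>2M$, then $G\notin K_\eta$. By martingale convergence and Fatou's Lemma, we can choose $l=N_j$ so large that
\begin{gather}
\Pb_j(\beta_l\ge s)+\E_j\min\{\beta_l^2,1\}+\E_j|\hat h(\alpha_l)-\hat h(G)|+\E_j|\alpha_l-G|^2\le\e/J,\label{N1}\\
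\E_j(\Phi(G)-2M)_+\le\E_j\big[\Gamma_{2M}(\bar T(v_l));\ \alpha_l\notin K_\eta\big]+\e/J .\label{N2}
\end{gather}
Once all the $N_j$ are fixed, we pass to a subsequence along which the laws of $v_\sigma$ converge.

We claim that
\begin{equation}\label{sums}
\sum_j\E_j(\Phi(G)-2M)_+\le\gamma(2M)+\e,\qquad\sum_j\E_j|G-\alpha_0|^2\le C .
\end{equation}
The events on which the $j$-th long step ends outside $K_\eta$ are disjoint, and on each of them $\sigma=\tau_j+N_j$. So the laws on the right-hand side of \eqref{N2}, restricted to the open set $\{\alpha\notin K_\eta\}$, add up to at most the limit law of $v_\sigma$. The first bound now follows from \eqref{tail}. The second follows from \eqref{N1}, the orthogonality of martingale increments, and the bound on $\tilde u_k$ in $W^{1,2}$.

Since $C_\e$ was fixed before $s$, we may require \eqref{entr} with $\e/C_\e$ in place of $\e$, and we do so. Then \eqref{start} gives
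\begin{equation}\label{sumbeta}
C_\e\sum_j\E_j\beta_0^2\le\e .
\end{equation}

\smallskip
\textit{Step 4: The short steps.} The starting times of the short steps are at least $N$ apart, and the length of each step is uniform on $N$ values. So the expected sum of $\beta_i^2$ over the ends of the short steps is at most $N^{-1}\sum_i\E\beta_i^2\le C\e$.

A short step starts at time $0$, at the end of a short step, or at the end of a long step. By \eqref{short} and \eqref{N1}, the total expected increment of $\hat h(\alpha_i)$ over the short steps is at least $-C\e-o(1)$ as $k\to+\infty$.

\smallskip
\textit{Step 5: The long steps.} By \eqref{N1}, the limit of the total expected increment over the long steps is at least
$$\sum_j\E_j\big(\hat h(G)-\hat h(\alpha_0)\big)-\e .$$
Fix a starting map $v$ and write $\alpha:=\alpha(v)\in K_{2\eta}$. Let $\alpha'$ be a point of $\G$ nearest to $\alpha$; then $\Phi(\alpha')<2M$. Put
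$$q:=\int\chi|\nabla v-\alpha|^2dy,\qquad d:=\int\chi\,(\Phi(\nabla v)-2M)_+dy .$$
Since $\nabla v\in\G$ where $\chi>0$, we have $|\alpha-\alpha'|^2\le q$. It follows that $\int\chi|\nabla v-\alpha'|^2dy\le2q$ and $\int\chi\,V(\alpha'^{-1}\nabla v)dy\le C(q+d)$.

If $\G=GL^+(n)$, then $\alpha'=\alpha$. If $\G=SL(n)$, then $\alpha-\alpha'$ is normal to $\G$ at $\alpha'$, while the normal component of $\nabla v-\alpha'$ is at most $C|\nabla v-\alpha'|^2$. In both cases $|\alpha-\alpha'|\le Cq$, and hence $|\alpha-\alpha'|^2\le C\eta q$.

The functions $\hat h$ and $h$ agree to first order at $\alpha'$. By \eqref{diff} and Proposition~\ref{G}, applied at $\alpha'$,
\begin{align*}
\int\chi\,\hat h(\nabla v)\,dy-\hat h(\alpha)&\ge-2c\,d-C\e(q+d)-CC_\e\big(\beta(v)^2+|\alpha-\alpha'|^2\big)\\
&\ge-2c\,d-C\e(q+d)-CC_\e\,\beta(v)^2 .
\end{align*}
We integrate, sum over $j$, and use \eqref{sums} and \eqref{sumbeta}. In the limit the long steps contribute at least $-2c\,\gamma(2M)-C\e$.

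\smallskip
\textit{Step 6: Conclusion.} Adding all increments up to time $\sigma$, we obtain
$$\liminf_{k\to+\infty}\E\hat h(\alpha_\sigma)\ge h(\xi)-2c\,\gamma(2M)-C\e .$$
We now bound the left-hand side from above. At a stop of type 1, $\sigma-I_k$ is bounded independently of $k$. By \eqref{step} and \eqref{end}, these stops contribute at most $\langle\pi,\hat h\rangle\le\langle\pi,h\rangle$ in the limit. By \eqref{exit}, stops of type 2 contribute at most $2c\,\gamma(M/2)+\e$.

For large $k$, a stop of type 3 requires either a long step that ends with $\beta_i>s$, or more than $J$ indices with $\beta_i>s$. By \eqref{N1} and Lemma~\ref{square}, its probability is at most $\e+C/(s^2J)\le C\e$ in the limit. Altogether,
$$h(\xi)\le\langle\pi,h\rangle+4c\,\gamma(M/2)+C\e .$$
We let $\e\to0+$ and then $M\to+\infty$. Since $\langle\bar\pi,\Phi\rangle<+\infty$, we have $\gamma(M/2)\to0$, and $h(\xi)\le\langle\pi,h\rangle$ follows.

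Condition \eqref{L} was used only for laminates and in Proposition~\ref{G}. The last assertion of the theorem therefore follows from Remark~\ref{sob}.
\end{proof}

\section*{Appendix}
\setcounter{thm}{0}\setcounter{equation}{0}
\renewcommand{\thethm}{A.\arabic{thm}}
\renewcommand{\theequation}{A.\arabic{equation}}

The following lemma extends to maps with jumps the chain rule for generic translations used in \cite{CD}.

\begin{lem}\label{chain}
Let $B\subset\subset U$ be balls, let $u\in GSBV^p(U)$, and let $\varphi\in SBV^p(B)$. Assume that $\|\varphi-\id\|_\infty+r<\dist(B,\partial U)$. Then, for a.e.\ $a\in B_r$, the map $u^a:=u(\varphi+a)$ belongs to $GSBV^p(B)$ and $\nabla u^a=\nabla u(\varphi+a)\nabla\varphi$. If $H_u$ is the restriction of $\hs$ to $S_u$, then
\begin{equation}\label{chainest}
\int\theta_r(a)\hs(S_{u^a})\,da\le\hs(S_\varphi)+\int_B|\nabla\varphi|\,(\theta_r*H_u)(\varphi)\,dx .
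\end{equation}
\end{lem}

\begin{proof}
Suppose first that $u$ is smooth, with bounded derivatives, outside a finite union of essentially disjoint $(n-1)$-simplices, and that this union agrees with $S_u$ up to a null set. Let one of the simplices, $\Sigma$, lie in the hyperplane $\{y\cdot\nu=b\}$. By the Coarea Formula, the set $\{(\varphi+a)\cdot\nu>b\}$ has finite perimeter in $B$ for a.e.\ $a$.

These sets divide $B$ into finitely many pieces, and on each piece $u^a$ is a smooth function of $\varphi$. Hence $u^a\in SBV^p(B)$ and the chain rule holds. Outside $S_\varphi$, the map $u^a$ can jump only on the sets
$$\partial^*\{(\varphi+a)\cdot\nu>b\}\cap\{\varphi+a\in\Sigma\}.$$
We integrate the area of such a set against $\theta_r(a)$, first in the variable $a\cdot\nu$, using the Coarea Formula. The result is
$$\int_B|\nabla(\varphi\cdot\nu)|\int_\Sigma\theta_r(y-\varphi(x))\,d\hs(y)\,dx .$$
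Summing over $\Sigma$ gives \eqref{chainest}.

For general $u$, we use smooth truncations and the density theorem of Cortesani and Toader \cite{CT}. They give maps $u_j$ of the above kind with $u_j\to u$ in measure and $\nabla u_j\to\nabla u$ in $L^p$. On the range of $\varphi$, the functions $\theta_r*H_{u_j}$ are uniformly bounded and satisfy $\limsup_j\theta_r*H_{u_j}\le\theta_r*H_u$.

By Fubini's Theorem, along a subsequence and for a.e.\ $a$, we have $u_j^a\to u^a$ in measure and $\nabla u_j^a\to\nabla u(\varphi+a)\nabla\varphi$ in $L^p(B)$. The computation above holds with any continuous weight in place of $\theta_r$. So Fatou's Lemma gives $\liminf_j\hs(S_{u_j^a})<+\infty$ for a.e.\ $a\in B_r$. The closure and lower semicontinuity theorem in $GSBV^p$ \cite[Theorem~4.36]{AFP} and a second use of Fatou's Lemma conclude the proof.
\end{proof}

\end{document}
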